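\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\YD}[1]{\mathcal{YD}(#1)}
\newcommand{\lMod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\lComod}[1]{#1\text{-}\mathrm{comod}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\co}{\mathrm{co}\,}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

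\begin{document}

\title[Finitely many twisting classes]{Hopf algebras with equivalent
Yetter-Drinfel'd modules fall into finitely many twisting classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial dualizations, Drinfel'd twists and cocycle deformations preserve
the braided category of Yetter-Drinfel'd modules. We prove a converse, up
to a finite ambiguity, for all finite-dimensional Hopf algebras over an
algebraically closed field: those with a given Yetter-Drinfel'd category
form finitely many classes under twists and cocycle deformations.
Finitely many translates of a big cell cover all braided equivalences.
The ambiguity is absent in connected families, and a lifting of a graded
Hopf algebra is a cocycle deformation if and only if it has the same
Yetter-Drinfel'd category. The number of classes can be arbitrarily
large, even if partial dualizations are admitted.
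\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary}

\subsection{Introduction}

Very different finite-dimensional Hopf algebras can have equivalent
braided categories of Yetter-Drinfel'd modules. There are three general
sources of such equivalences. One can alter the comultiplication by a
Drinfel'd twist, one can alter the multiplication by a $2$-cocycle
\cite{MO99}, and, by the theorem of Barvels, Lentner and Schweigert
\cite{BLS15}, one can dualize a Hopf subalgebra onto which there is a
projection.

This article is concerned with the converse: to what extent does the
category $\YD{H}$ determine $H$ up to these operations? Lentner and Priel
\cite{LP15,LP17} proposed an answer for the group $\BrPic(H)$ of braided
autoequivalences of $\YD{H}$, namely a decomposition of Bruhat type
\begin{equation}\label{eq:LP}
 \BrPic(H)=\bigcup_{r}\ \mathcal{BV}\;\mathcal{EV}\;r .
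\end{equation}
Here $\mathcal{BV}$ and $\mathcal{EV}$ come from monoidal equivalences of
modules and of comodules, and $r$ runs over partial dualizations. They
proved this for the lazy autoequivalences in the case of group algebras.

We show that a decomposition of this shape, with \emph{finitely many}
$r$, exists for every finite-dimensional Hopf algebra in every
characteristic. It covers the equivalences from all other Hopf algebras
as well. It differs from \eqref{eq:LP} in two respects: the factors may
pass through other Hopf algebras, and the elements $r$ need not be
partial dualizations. We show that, for equivalences between different
Hopf algebras, the second difference is unavoidable.

This has a bearing on Kaplansky's tenth conjecture. After infinite
families of Hopf algebras of fixed dimension had been found, Masuoka
\cite{Ma01} showed that each of these families consists of cocycle
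deformations of a single Hopf algebra. Etingof and Gelaki \cite{EG02}
then found a family which is infinite up to cocycle deformation, but
consists of Drinfel'd twists of a single Hopf algebra. Call two Hopf
algebras \emph{twisting equivalent} if a chain of both kinds of
deformation joins them. Our result says that twisting equivalence and
equivalence of Yetter-Drinfel'd categories differ by a finite amount,
bounded in terms of the dimension.

Our second topic is the lifting problem. Liftings of finite-dimensional
Nichols algebras of diagonal type are cocycle deformations of their
associated graded Hopf algebras \cite{Ma01,AG19}. For an arbitrary Hopf
filtration, we prove that $H$ is a cocycle deformation of $\gr H$ as soon
as there is any braided equivalence between $\YD{H}$ and $\YD{\gr H}$.

We do not decide whether complex Hopf algebras of a given dimension have
only finitely many Yetter-Drinfel'd categories, nor whether $\YD{H}$ and
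$\YD{\gr H}$ always agree in characteristic zero. The finiteness of
twisting classes in each dimension and the general lifting problem are
reduced here to these two questions, but are not solved.

\subsection{Examples}

The following cases, all over $\CC$, indicate what can be expected.

\medskip
For the \emph{group algebra of $\ZZ_p^r$}, with $p$ an odd prime,
$\BrPic(H)$ is the split orthogonal group of rank $r$ over
$\mathbb F_p$. The two kinds of twisting give two opposite parabolic
subgroups, and their product is the big Bruhat cell \cite{ENO10,LP17}.
This is the origin of our terminology.

\medskip
For the \emph{bosonized exterior algebra} on $r$ generators, one has
$\BrPic(H)\cong\mathrm{PSp}_{2r}(\CC)\times\ZZ_2$ \cite{BN15}, so there
are infinitely many equivalences. The $32$-dimensional \emph{triangular
Hopf algebras} of \cite{EG02} and their duals show more: neither cocycle
deformations alone nor Drinfel'd twists alone reduce the Hopf algebras
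with a given Yetter-Drinfel'd category to finitely many classes.

\medskip
\emph{Exact factorizations of finite groups} give equivalences of a
different nature. In Section \ref{sec:Examples}, we use products of
groups $\PSL_2(\mathbb F_p)$ to construct arbitrarily many Hopf algebras
with the same Yetter-Drinfel'd category, no two of which are joined by a
chain of the three operations.

\subsection{Structure of the article and summary of results}

Section \ref{sec:Preliminaries} fixes conventions. An equivalence of
Yetter-Drinfel'd categories is called a \emph{twist} or a \emph{cotwist}
if it comes from a monoidal equivalence of modules or of comodules,
respectively. The main argument has three steps:
\begin{enumerate}
\item A Hopf algebra $K$ is a commutative algebra $K_\ad$ in $\YD{K}$. An
equivalence $\YD{K}\to\YD{H}$ is a twist followed by a cotwist if and
only if it sends $K_\ad$ to an $H$-Galois object
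(Section \ref{sec:BigCell}).
\item All equivalences with target $\YD{H}$, for all $K$ at once, are
parametrized by an affine variety $X$ (Section \ref{sec:Finiteness}).
\item The Galois condition defines an open neighbourhood of the diagonal
in $X\times X$.
\end{enumerate}
The first step is assembled from known facts on Galois objects and
central algebras \cite{DT89,S96,BrN11,DMNO13}. A description of the big
cell in this spirit was anticipated in \cite[Section 3.1]{LP17}.
Deducing finiteness from openness follows \c Stefan \cite{St97} and
\cite{EG02}. There, openness comes from the vanishing of a cohomology
group; we need no such hypothesis.

The results are as follows, with $n=\dim H$ and $c$ an absolute constant.
\begin{itemize}
\item There are finitely many equivalences $\Psi_i:\YD{H_i}\to\YD{H}$
such that every equivalence $\YD{K}\to\YD{H}$ has the form
\[
 \YD{K}\xrightarrow{\ \text{twist}\ }\YD{M}
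 \xrightarrow{\ \text{cotwist}\ }\YD{H_i}\xrightarrow{\ \Psi_i\ }\YD{H}.
\]
The Hopf algebras $K$ that occur form at most $c^{n^4}$ twisting classes.
The composites of twists and cotwists form a subgroup of index at most
$c^{n^4}$ in $\BrPic(H)$ (Theorem \ref{thm:finite}).
\item A connected family of Hopf algebras with constant Yetter-Drinfel'd
category lies in one twisting class (Theorem \ref{thm:family}).
\item A lifting is a cocycle deformation if and only if it does not
change the Yetter-Drinfel'd category (Theorem \ref{thm:lifting}).
\item The number of classes is unbounded, even modulo partial
dualizations (Theorem \ref{thm:unbounded}).
\end{itemize}

\section{Preliminaries}\label{sec:Preliminaries}

The field $\Bbbk$ is algebraically closed, of any characteristic. Hopf
algebras, modules and comodules are finite-dimensional, and functors are
$\Bbbk$-linear. Varieties are reduced, but may be reducible. General
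references are \cite{K95,EGNO15}.

\subsection{Yetter-Drinfel'd modules}

We write $\YD{H}$ for the category of left Yetter-Drinfel'd modules over
$H$, with braiding
\[
 c_{V,W}(v\otimes w)=v_{(-1)}.w\otimes v_{(0)}.
\]
An \emph{equivalence} between two such categories always means a braided
monoidal equivalence.

The category $\YD{H}$ is the category of modules over the Drinfel'd
double $D(H)$. This is a quasitriangular Hopf algebra on $H^*\otimes H$,
where $\xi\in H^*$ acts by $\xi.v=\xi(v_{(-1)})v_{(0)}$. The structure
tensors of $D(H)$ are obtained by fixed contractions from those of $H$,
among which we count the inverse of the antipode. In particular, they are
polynomials in the structure constants of $H$ whose degrees do not depend
on $\dim H$.

\subsection{Twists and cotwists}

The formula for $c_{V,W}$ uses only the action on $W$ and only the
coaction on $V$. It identifies $\YD{H}$ with the center of $\lMod{H}$,
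and also with the center of $\lComod{H}$.

\begin{definition}
An equivalence $\YD{K}\to\YD{H}$ is a \emph{twist} if, up to isomorphism,
it is induced by a monoidal equivalence $\lMod{K}\to\lMod{H}$. It is a
\emph{cotwist} if it is induced by a monoidal equivalence
$\lComod{K}\to\lComod{H}$.
\end{definition}

Each of the two classes is closed under composition and inversion.

An invertible $J\in H\otimes H$ is \emph{normalized} if
$(\eps\otimes\id)(J)=1=(\id\otimes\eps)(J)$. It is a \emph{Drinfel'd
twist} if, in addition,
\[
 (J\otimes1)(\Delta\otimes\id)(J)=(1\otimes J)(\id\otimes\Delta)(J).
\]
Then $H^J$ denotes the algebra $H$ with comultiplication
$J\Delta(\cdot)J^{-1}$. An $R$-matrix $R$ of $H$ gives the $R$-matrix
$J_{21}RJ^{-1}$ of $H^J$. Dually, a $2$-cocycle $\sigma$ gives the
\emph{cocycle deformation} $H_\sigma$, which is the coalgebra $H$ with
product
\[
 \sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)}).
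\]
A twist $\YD{K}\to\YD{H}$ exists if and only if $K\cong H^J$ for some
$J$. A cotwist exists if and only if $K\cong H_\sigma$ for some $\sigma$.
See \cite{S96} and \cite[Theorem 6.1]{EG02}.

\subsection{Orbits of algebraic groups}

Part (2) of the following lemma is \cite[Theorem 3.3]{BMRT13} if the
group is reductive. We need it for non-reductive groups and therefore
give the argument.

\begin{lemma}\label{lem:orbit}
Let a linear algebraic group $G$ act on an affine variety $W$, and let
$w_0\in W$.
\begin{enumerate}
\item Let $\varphi:S\to W$ be a morphism of varieties with image in
$Gw_0$. Then the projection
$\{(s,g)\mid\varphi(s)=gw_0\}\to S$ is surjective and open.
\item Let $\lambda:\Bbbk^\times\to G$ be a cocharacter, and let
$w\in Gw_0$ satisfy $\lim_{t\to0}\lambda(t)w=w_0$. Then $w=uw_0$ for some
$u\in G$ with $\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}=1$.
\end{enumerate}
\end{lemma}

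\begin{proof}
(1) The orbit $Gw_0$ is locally closed. The map $G\to Gw_0$ is flat, by
generic flatness and homogeneity. Hence it is open after any base change.

(2) Let $U$ be the group of all $g$ with
$\lambda(t)g\lambda(t)^{-1}\to1$ for $t\to0$. Let $P$ be the group of all
$g$ for which this expression has a limit for $t\to\infty$. The product
$UP$ is open in $G$ \cite[Proposition 2.1.8]{CGP15}. As $\lambda$ fixes
$w_0$, the set $UPw_0$ is a $\lambda$-stable open neighbourhood of $w_0$
in $Gw_0$. It therefore contains $w$, say $w=upw_0$.

For $v:=u^{-1}w=pw_0$, the curve $\lambda(t)v$ has the limit $w_0$ at
$t=0$ and also has a limit at $t=\infty$. A morphism from $\mathbb P^1$
to an affine variety is constant, so $v=w_0$.
\end{proof}

\section{The big cell}\label{sec:BigCell}

In this section, we read off from the image of a single algebra whether
an equivalence is a twist, or a twist followed by a cotwist.

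\subsection{The adjoint algebra}

Let $H_\ad$ be the algebra $H$ with coaction $\Delta$ and action
$h.a=h_{(1)}aS(h_{(2)})$. It is a commutative algebra in $\YD{H}$.

\begin{lemma}\label{lem:twist}
For an equivalence $\Phi:\YD{K}\to\YD{H}$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is a twist.
\item $\Phi(K_\ad)\cong H_\ad$ as algebras in $\YD{H}$.
\item $\Phi(K_\ad)\cong H$ as $H$-comodule algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
The forgetful functor $\YD{H}\to\lMod{H}$ has the right adjoint
$I(V)=H\otimes V$, with coaction $\Delta\otimes\id$ and action
\[
 h.(a\otimes v)=h_{(1)}aS(h_{(3)})\otimes h_{(2)}.v .
\]
Since $H_\ad=I(\Bbbk)$ as an algebra, (1) implies (2). Clearly (2)
implies (3).

Assume (3), and transport the action on $\Phi(K_\ad)$ to $H$.
Commutativity reads $ab=(a_{(1)}.b)\,a_{(2)}$. Hence
\[
 a.b=(a_{(1)}.b)\,a_{(2)}S(a_{(3)})=a_{(1)}bS(a_{(2)}),
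\]
which is (2).

To deduce (1) from (2), we recall how $\lMod{H}$ is recovered from
$H_\ad$; cf.\ \cite{BrN11} and \cite[Section 8.12]{EGNO15}. Let $A$ be a
commutative algebra in a braided tensor category $\cZ$. A left $A$-module
$N$ becomes a bimodule by means of $c_{N,A}$, so left $A$-modules form a
monoidal category under $\otimes_A$. The functor $V\mapsto A\otimes V$ is
central, with half-braiding given by $c_{V,N}$. These structures depend
only on the pair $(\cZ,A)$.

Take $\cZ=\YD{H}$ and $A=H_\ad$, and put
$\overline N=N/(\ker\eps)N\in\lMod{H}$. Every $A$-module is a Hopf
module, so the map
\[
 N\to I(\overline N),\qquad n\mapsto n_{(-1)}\otimes\overline{n_{(0)}}
\]
is bijective. Thus $N\mapsto\overline N$ is an equivalence with inverse
$I$. The right action $n\cdot a=(n_{(-1)}.a)n_{(0)}$ induces the action
by $\eps$ on $\overline N$, so this equivalence is monoidal. It sends
$A\otimes V$ to the $H$-module $V$, and $c_{V,N}$ to the half-braiding of
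$V$ with $\overline N$.

Consequently, (2) yields a monoidal equivalence $\lMod{K}\to\lMod{H}$
which, together with $\Phi$, intertwines the forgetful functors and their
half-braidings. This means that it induces $\Phi$ on the centers.
\end{proof}

\subsection{Galois objects}

A non-zero left $H$-comodule algebra $A$ is an \emph{$H$-Galois object}
if the map
\begin{equation}\label{eq:can}
 A\otimes A\to H\otimes A,\qquad a\otimes b\mapsto a_{(-1)}\otimes a_{(0)}b
\end{equation}
is bijective. Since $H$ is finite-dimensional, the Galois objects are, up
to isomorphism, exactly the comodules $H$ with product
\begin{equation}\label{eq:cleft}
 a_{(1)}b_{(1)}\,\sigma^{-1}(a_{(2)},b_{(2)})
\end{equation}
for a $2$-cocycle $\sigma$ \cite{KC76,DT86}. Monoidal equivalences of
comodule categories preserve Galois objects \cite{S96}.

\begin{proposition}\label{prop:cell}
For an equivalence $\Phi:\YD{K}\to\YD{H}$, the following are equivalent:
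\begin{enumerate}
\item $\Phi(K_\ad)$ is an $H$-Galois object.
\item $\Phi\cong C\circ T$ for a Hopf algebra $M$, a twist
$T:\YD{K}\to\YD{M}$ and a cotwist $C:\YD{M}\to\YD{H}$.
\end{enumerate}
In this case we say that $\Phi$ lies in the \emph{big cell}.
\end{proposition}

\begin{proof}
Assume (2). Then $T(K_\ad)\cong M_\ad$ is $M$-Galois, so its image under
$C$ is $H$-Galois.

Assume (1). Write $\Phi(K_\ad)$ in the form \eqref{eq:cleft} and put
$M=H_\sigma$. The identity functor $\lComod{H}\to\lComod{M}$ has the
monoidal structure
\[
 v\otimes w\mapsto\sigma(v_{(-1)},w_{(-1)})\,v_{(0)}\otimes w_{(0)}.
\]
It turns the product \eqref{eq:cleft} into the product of $M$. Let
$C':\YD{H}\to\YD{M}$ be the induced cotwist. Then $C'\Phi(K_\ad)\cong M$
as comodule algebras, so $C'\Phi$ is a twist by Lemma \ref{lem:twist}.
\end{proof}

\section{The finiteness theorem}\label{sec:Finiteness}

\subsection{Main construction}

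Fix a Hopf algebra $H$ of dimension $n$, and put $D=D(H)$.

\begin{definition}
Let $X=X_H$ be the set of triples $x=(K_x,J_x,f_x)$, where
\begin{itemize}
\item $K_x$ is a Hopf algebra structure on $\Bbbk^n$,
\item $J_x\in D\otimes D$ is a Drinfel'd twist,
\item $f_x:D^{J_x}\to D(K_x)$ is an isomorphism of quasitriangular Hopf
algebras.
\end{itemize}
Let $\Phi_x:\YD{K_x}\to\YD{H}$ be the restriction along $f_x$. Its
monoidal structure $\Phi_x(V)\otimes\Phi_x(W)\to\Phi_x(V\otimes W)$ is
the action of $J_x$.
\end{definition}

\begin{lemma}\label{lem:X}
\quad
\begin{enumerate}
\item Each $\Phi_x$ is an equivalence. Every equivalence
$\YD{K}\to\YD{H}$ is isomorphic to some $\Phi_x$, after an arbitrary
choice of basis of $K$.
\item The set $X$ is an affine variety with at most $c^{n^4}$ irreducible
components, where $c$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions on $(J_x,f_x)$ are the axioms of a braided monoidal
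functor for $\Phi_x$. For the converse we argue as in
\cite[Theorem 6.1]{EG02}. An equivalence $\Phi$ preserves
Frobenius-Perron dimensions, which here are the dimensions of the
underlying vector spaces. The regular module is the sum of the projective
covers of the simple modules $V$, each with multiplicity $\dim V$. So
$\Phi$ sends the regular $D(K)$-module to the regular $D$-module.

Hence $\dim K=n$, and $\Phi$ is isomorphic to the restriction along an
algebra isomorphism $f:D\to D(K)$. By naturality, the monoidal structure
is the action of an invertible $J\in D\otimes D$. After rescaling, the
unit constraint is the identity. The axioms then say that $(K,J,f)\in X$.

(2) As coordinates we take the structure constants of $K_x$ and the
entries of $J_x^{\pm1}$ and $f_x^{\pm1}$. There are $O(n^4)$ of them, and
the defining conditions are polynomial equations whose degrees are
bounded independently of $n$. By the B\'ezout inequality \cite{He83},
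equations of degree at most $d$ in $m$ variables define a set with at
most $d^m$ irreducible components.
\end{proof}

\begin{lemma}\label{lem:delta}
There is a regular function $\delta$ on $X\times X$ such that
$\delta(x,y)\neq0$ if and only if $\Phi_y^{-1}\Phi_x$ lies in the big
cell. In particular, $\delta(x,x)\neq0$ for all $x$.
\end{lemma}

\begin{proof}
Consider the algebra $A_{x,y}=\Phi_y^{-1}\Phi_x((K_x)_\ad)$ in
$\YD{K_y}$. Its underlying space is $\Bbbk^n$. The double $D(K_y)$ acts
through $f_xf_y^{-1}$, and the product is
\[
 \mu_{K_x}\circ(f_x\otimes f_x)(J_xJ_y^{-1}).
\]
The coaction is $a\mapsto\sum_ie_i\otimes e^i.a$, for the standard basis
$(e_i)$ of $K_y$ and its dual basis $(e^i)$. Thus the map \eqref{eq:can}
for $A_{x,y}$ is an $n^2\times n^2$ matrix of regular functions on
$X\times X$. Let $\delta$ be its determinant, and apply Proposition
\ref{prop:cell}.
\end{proof}

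\subsection{Covering by translates of the big cell}

\begin{theorem}\label{thm:finite}
Let $H$ be a Hopf algebra of dimension $n$ over an algebraically closed
field, and let $c$ be the constant from Lemma \ref{lem:X}.
\begin{enumerate}
\item There are finitely many equivalences $\Psi_i:\YD{H_i}\to\YD{H}$
with the following property. For every Hopf algebra $K$, every
equivalence $\YD{K}\to\YD{H}$ is isomorphic to $\Psi_i\circ C\circ T$ for
some $i$, some cotwist $C$ and some twist $T$.
\item The equivalences with target $\YD{H}$ can be divided into at most
$c^{n^4}$ sets such that any two members $\Phi,\Phi'$ of one set satisfy
\[
 \Phi\cong\Phi'\circ T'\circ C\circ T
\]
with twists $T,T'$ and a cotwist $C$.
\item The Hopf algebras $K$ for which $\YD{K}$ is equivalent to $\YD{H}$
form at most $c^{n^4}$ twisting classes.
\item The autoequivalences of $\YD{H}$ that are composites of twists and
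cotwists form a subgroup of index at most $c^{n^4}$ in $\BrPic(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:delta}, the open sets
$\{x\mid\delta(x,y)\neq0\}$, for $y\in X$, cover $X$. Finitely many of
them suffice, say those for $y_1,\dots,y_s$. Put $\Psi_i=\Phi_{y_i}$ and
use Lemma \ref{lem:X}(1).

(2) Let $x$ and $x'$ lie in one irreducible component $Y$ of $X$. The
open sets
\[
 \{y\in Y\mid\delta(x,y)\neq0\}\quad\text{and}\quad
 \{y\in Y\mid\delta(x',y)\neq0\}
\]
contain $x$ and $x'$, respectively. As $Y$ is irreducible, they have a
common point $y$. Write $\Phi_y^{-1}\Phi_x\cong C_1T_1$ and
$\Phi_y^{-1}\Phi_{x'}\cong C_2T_2$. Then
\[
 \Phi_{x'}^{-1}\Phi_x\cong T_2^{-1}\circ(C_2^{-1}C_1)\circ T_1 .
\]
The claim now follows from Lemma \ref{lem:X}.

Statements (3) and (4) are immediate from (2).
\end{proof}

\begin{corollary}\label{cor:kaplansky}
A collection of Hopf algebras of fixed dimension meets finitely many
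twisting classes if and only if its members have finitely many
Yetter-Drinfel'd categories, up to equivalence. In particular, Kaplansky's
tenth conjecture holds up to twisting equivalence if and only if it holds
up to equivalence of Yetter-Drinfel'd categories.
\end{corollary}

\section{Families and liftings}\label{sec:Families}

We now show that the finite ambiguity disappears when one Hopf algebra is
a deformation of the other. The equivalences in the hypotheses below are
not assumed to be related to the deformation in any way.

\subsection{Gauge transformations}\label{sec:gauge}

Let $D$ be a Drinfel'd double. Let $W$ be the affine variety of triples
$(\Delta',\phi,R')$, where $\Delta':D\to D\otimes D$ is an algebra
homomorphism, $\phi\in D^{\otimes3}$ and $R'\in D^{\otimes2}$. The
normalized invertible elements $J\in D\otimes D$ act on $W$ by
Drinfel'd's gauge transformations \cite[Chapter XV]{K95}:
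\begin{align*}
 J\cdot(\Delta',\phi,R')&=\bigl(J\Delta'(\cdot)J^{-1},\ \phi^J,\
 J_{21}R'J^{-1}\bigr),\\
 \phi^J&=(1\otimes J)(\id\otimes\Delta')(J)\,\phi\,
 (\Delta'\otimes\id)(J^{-1})(J^{-1}\otimes1).
\end{align*}
The group $\Aut(D,\eps)$ of automorphisms of the augmented algebra $D$
acts by transport of structure. Together they give an action of the
semidirect product $\Gamma$. This is a linear algebraic group, whose
elements we write as $aJ$. Put $w_0=(\Delta,1,R)$.

Let $K$ be a Hopf algebra and $g:D\to D(K)$ an isomorphism of augmented
algebras. Pulling back the comultiplication and the $R$-matrix of $D(K)$
gives a point $w(K,g)=(\Delta',1,R')$ of $W$. By the definitions,
\begin{equation}\label{eq:gauge}
 w(K,g)=aJ\cdot w_0\quad\Longleftrightarrow\quad(K,J,ga)\in X .
\end{equation}
If $\YD{K}$ is equivalent to $\lMod{D}$, then Lemma \ref{lem:X}(1) shows
that such a $g$ exists and that $w(K,g)\in\Gamma w_0$ for every $g$.

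\subsection{Connected families}

\begin{theorem}\label{thm:family}
Let $(H_s)_{s\in S}$ be Hopf algebra structures on $\Bbbk^n$ depending
regularly on a point of a variety $S$. Suppose that all categories
$\YD{H_s}$ are equivalent. Then every $s_0\in S$ has an open
neighbourhood on which $H_s$ is isomorphic to a Drinfel'd twist of a
cocycle deformation of $H_{s_0}$. If $S$ is connected, all $H_s$ are
twisting equivalent.
\end{theorem}

\begin{proof}
Put $H=H_{s_0}$ and $D=D(H)$. Let $S_1$ be the variety of pairs $(s,g)$,
where $g:D\to D(H_s)$ is an isomorphism of augmented algebras. Let $S_2$
be the variety of triples $(s,g,aJ)$ with $w(H_s,g)=aJ\cdot w_0$.

Apply Lemma \ref{lem:orbit}(1) to $\GL_{n^2}$, acting on augmented
algebra structures, and then to $\Gamma$, acting on $W$. It shows that
the projections $S_2\to S_1\to S$ are open.

By \eqref{eq:gauge}, the assignment $(s,g,aJ)\mapsto(H_s,J,ga)$ is a
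morphism $S_2\to X_H$. It sends $(s_0,\id,1)$ to
$x_0=(H,1\otimes1,\id)$. The preimage of
$\{x\mid\delta(x,x_0)\neq0\}$ is open in $S_2$. Its image in $S$ is a
neighbourhood of $s_0$, which has the required property by Lemma
\ref{lem:delta}. The twisting class of $H_s$ is therefore locally
constant.
\end{proof}

\subsection{Liftings}

A \emph{Hopf filtration} of $H$ is a finite, increasing, exhaustive and
separated filtration $(F_iH)_{i\in\ZZ}$ that is respected by all
structure maps. The associated graded space $\gr H$ is a Hopf algebra. If
$F_{-1}H=0$, we call $H$ a \emph{lifting} of $\gr H$. Examples are the
coradical filtration of a pointed Hopf algebra and the standard
filtration \cite{AC13}, which exists for every $H$.

\begin{theorem}\label{thm:lifting}
Let $H$ be a Hopf algebra with a Hopf filtration.
\begin{enumerate}
\item Suppose $F_0H=H$. Then $\YD{H}$ is equivalent to $\YD{\gr H}$ if
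and only if $H$ is isomorphic to a Drinfel'd twist of $\gr H$.
\item Suppose $F_{-1}H=0$. Then $\YD{H}$ is equivalent to $\YD{\gr H}$ if
and only if $H$ is isomorphic to a cocycle deformation of $\gr H$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, only the direction ``only if'' needs proof.

(1) Put $H_0=\gr H$ and $D=D(H_0)$. Choose a splitting of the filtration,
so that $H$ and $H_0$ have the same underlying graded vector space. The
same then holds for their doubles. Let $\lambda(t)$ act by $t^{-d}$ on
tensors of degree $d$. For a tensor $\tau$ and a tensor $\tau_0$ of
degree zero, write $\tau\rightsquigarrow\tau_0$ if $\tau-\tau_0$ has only
components of negative degree. This is the same as
$\lim_{t\to0}\lambda(t)\tau=\tau_0$. The relation is compatible with
tensor products and contractions. It holds between the structure tensors
of $H$ and $H_0$, hence also between those of $D(H)$ and $D$.

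By hypothesis, $D(H)$ and $D$ are isomorphic as augmented algebras. Lemma
\ref{lem:orbit}(2), for the group $\GL(D)$, gives an isomorphism
$g:D\to D(H)$ of augmented algebras with $g\rightsquigarrow\id$. It
follows that $w(H,g)\rightsquigarrow w_0$.

Now $w(H,g)\in\Gamma w_0$, and $\lambda$ is a cocharacter of
$\Aut(D,\eps)\subset\Gamma$. A second application of Lemma
\ref{lem:orbit}(2) gives
\[
 w(H,g)=aJ\cdot w_0,\qquad a\rightsquigarrow\id,\qquad
 J\rightsquigarrow1\otimes1 .
\]
By \eqref{eq:gauge}, the triple $x=(H,J,ga)$ is a point of $X_{H_0}$.
Consider the algebra $A=\Phi_x(H_\ad)$ in $\YD{H_0}$. Its underlying
space is $H_0$, and its product, unit and coaction satisfy
\[
 \mu_A\rightsquigarrow\mu_{H_0},\qquad 1_A\rightsquigarrow1,\qquad
 \delta_A\rightsquigarrow\Delta_{H_0}.
\]

Let $\eps$ be the counit of $H_0$. The linear form
$\eps\circ\mu_A-\eps\otimes\eps$ has only components of negative degree.
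Such a form vanishes on all elements of degree $\leq0$. Since $F_0H=H$,
it is zero. Moreover $\eps(1_A)=1$, so $\eps:A\to\Bbbk$ is an algebra
homomorphism. Therefore
\[
 \psi=(\id\otimes\eps)\circ\delta_A:A\to H_0
\]
is a homomorphism of comodule algebras. It is bijective because
$\psi\rightsquigarrow\id$. By Lemma \ref{lem:twist}, $\Phi_x$ is a twist.

(2) The subspaces $F_iH^*=(F_{-i-1}H)^\perp$ form a Hopf filtration with
$F_0H^*=H^*$ and $\gr(H^*)=(\gr H)^*$. Complete dualization preserves the
Yetter-Drinfel'd category \cite{BLS15}. So (1) shows that $H^*$ is
isomorphic to a Drinfel'd twist of $(\gr H)^*$, which is the claim.
\end{proof}

\begin{corollary}
If a lifting $H$ can be reached from $\gr H$ by any chain of Drinfel'd
twists, cocycle deformations and partial dualizations, then it can be
reached by a single cocycle deformation.
\end{corollary}

\section{Examples}\label{sec:Examples}

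Let $\Bbbk=\CC$. We show that the ambiguity in Theorem \ref{thm:finite}
is unbounded and is not accounted for by partial dualizations.

\subsection{An invariant of partial dualization}

We recall the construction of \cite{BLS15} for Hopf algebras over $\CC$.
Let $H=Q\rtimes A$ be a Radford biproduct, and let $B$ be dual to $A$.
There is an equivalence $\Omega:\YD{A}\to\YD{B}$ which keeps the
underlying vector spaces. It obtains the $B$-action from the
$A$-coaction, and the $B$-coaction from the $A$-action. On invariants and
coinvariants this gives
\begin{equation}\label{eq:swap}
 \Omega(V)^B=V^{\co A},\qquad\Omega(V)^{\co B}=V^A .
\end{equation}
The partial dual is $H'=\Omega(Q)\rtimes B$. An object $V$ of $\YD{H}$ is
a Yetter-Drinfel'd module over $Q$ inside $\YD{A}$. The equivalence
$\YD{H}\to\YD{H'}$ sends it to $V'=\Omega(V)$.

The subspaces $V^Q$ and $V^{\co Q}$ are kernels of morphisms in $\YD{A}$.
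They are the largest subobjects on which $Q$ acts, respectively coacts,
trivially. Hence $\Omega$ preserves them, and
\begin{equation}\label{eq:incl}
 (V')^{H'}=V^Q\cap V^{\co A},\qquad(V')^{\co H'}=V^{\co Q}\cap V^A .
\end{equation}

\begin{definition}
Let $H$ be semisimple. A fusion subcategory $\cE\subset\YD{H}$ is
\emph{one-sided} if $V^H=0$ for all non-trivial simple $V\in\cE$, or if
$V^{\co H}=0$ for all non-trivial simple $V\in\cE$.
\end{definition}

\begin{lemma}\label{lem:onesided}
Suppose that $\cE$ is one-sided and has no non-trivial proper fusion
subcategory. Then its image in $\YD{H'}$ is one-sided.
\end{lemma}

\begin{proof}
Let $V$ range over the non-trivial simple objects of $\cE$, and assume
that $V^H=0$ for all $V$. Then the forgetful functor $\cE\to\lMod{H}$ is
fully faithful, so each $V$ is a simple $H$-module. Its submodule $V^Q$
is thus $0$ or $V$.

The objects on which $Q$ acts trivially form a fusion subcategory of
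$\cE$. This leaves two cases. If $V^Q=0$ for all $V$, then $(V')^{H'}=0$
for all $V$, by \eqref{eq:incl}. If $V^Q=V$ for all $V$, then
$V^A=V^H=0$, and so $(V')^{\co H'}=0$ for all $V$.

If instead $V^{\co H}=0$ for all $V$, the same argument applies to the
subcomodules $V^{\co Q}$.
\end{proof}

\subsection{Factorizations of groups}\label{sec:fact}

Let $G$ be a finite group. We regard $\Rep G$ as the subcategory of
$\YD{\CC[G]}$ of objects with trivial coaction. We need the following
consequence of Ostrik's classification \cite{O03}.

Let $\Phi:\YD{\CC[G]}\to\YD{K}$ be an equivalence. Then $K$ is
semisimple. By \cite{ENO10}, $\Phi$ exhibits $\lMod{K}$ as the dual of
the category of $G$-graded vector spaces with respect to a module
category. This module category is given by a subgroup $E\subset G$ and a
$2$-cocycle on $E$. In the same way, $\lComod{K}$ corresponds to a
subgroup $F$ with a $2$-cocycle. For $V\in\Rep G$ one has
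\begin{equation}\label{eq:EF}
 \dim\Phi(V)^K=\dim V^E,\qquad\dim\Phi(V)^{\co K}=\dim V^F .
\end{equation}
The category of module functors between the two module categories has
rank one. By \cite{O03}, this means that $G=EF$ and that a twisted group
algebra of $E\cap F$ is simple. In particular,
\begin{equation}\label{eq:square}
 |E|\,|F|=|G|\,|E\cap F|,\qquad\text{and $|E\cap F|$ is a square.}
\end{equation}
Every factorization $G=EF$ with $E\cap F=1$ occurs, with $K$ the
corresponding bicrossed product.

Take $V=\CC[G]$ in \eqref{eq:EF}. This shows that $|E|$ is unchanged if
$\Phi$ is followed by a twist, and that $|F|$ is unchanged if $\Phi$ is
followed by a cotwist.

\subsection{Arbitrarily many classes}

\begin{theorem}\label{thm:unbounded}
For every $m$ there are $2^m$ semisimple complex Hopf algebras with
equivalent Yetter-Drinfel'd categories, no two of which are joined by a
chain of Drinfel'd twists, cocycle deformations and partial dualizations.
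\end{theorem}

\begin{proof}
We choose primes $p_i,q_i>3$ for $i=1,\dots,m$ inductively, and put
$G_i=\PSL_2(\mathbb F_{p_i})$. Let $q_i$ be prime to the orders of
$G_1,\dots,G_{i-1}$. By Dirichlet's theorem, there is a prime $p_i$,
larger than these orders, with
\[
 p_i\equiv3\bmod4,\qquad p_i\equiv q_i-1\bmod q_i^2,\qquad
 p_i\equiv2\bmod p_jq_j\quad(j<i).
\]
Put $G=G_1\times\dots\times G_m$. Since $|G_i|=p_i(p_i^2-1)/2$, both
$p_i$ and $q_i$ divide $|G_i|$ exactly once, and they divide no other
$|G_j|$.

A proper subgroup of $G_i$ whose order is divisible by $p_i$ lies in a
Borel subgroup, which has order $p_i(p_i-1)/2$. Hence a subgroup of $G$
projects onto $G_i$ if and only if its order is divisible by $p_iq_i$.

By \cite{NNW09}, the fusion subcategories of $\YD{\CC[G]}$ correspond to
pairs of commuting normal subgroups $N,N'$ together with an invariant
bicharacter on $N\times N'$. The subcategory has dimension $|N|\,[G:N']$.
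Here $N$ and $N'$ are products over disjoint sets of factors, and the
bicharacter is trivial. So $\Rep G_i$ is the only fusion subcategory of
dimension $|G_i|$.

Let $K$ be any Hopf algebra with $\YD{K}$ equivalent to $\YD{\CC[G]}$.
Let $\cE_i\subset\YD{K}$ be the unique fusion subcategory of dimension
$|G_i|$, and define
\[
 I(K)=\{i\mid\cE_i\text{ is one-sided}\}.
\]
As $G_i$ is simple, Lemma \ref{lem:onesided} applies to $\cE_i$. Partial
dualization is involutive \cite{BLS15}, so it preserves $I(K)$.

Now let $E,F$ be subgroups attached to $K$ as in Section \ref{sec:fact}.
By \eqref{eq:EF}, we have $i\in I(K)$ if and only if $E$ or $F$ projects
onto $G_i$. This happens if and only if $p_iq_i$ divides $|E|$ or $|F|$.
By \eqref{eq:square}, each of $p_i,q_i$ divides exactly one of $|E|$ and
$|F|$. So $i\in I(K)$ if and only if both or neither of $p_i,q_i$ divide
$|E|$, and the same holds with $F$ in place of $E$.

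Thus $I(K)$ is determined by $|E|$ alone, and also by $|F|$ alone. It is
therefore preserved by Drinfel'd twists and by cocycle deformations.

It remains to realize every subset $I\subset\{1,\dots,m\}$. The group
$G_i$ contains a Borel subgroup $P_i$ and a dihedral subgroup $Q_i$ of
order $p_i+1$. Since $p_i\equiv3\bmod4$, their orders are coprime, and
$G_i=P_iQ_i$. The subgroups
\[
 E=\prod_{i\in I}G_i\times\prod_{i\notin I}P_i,\qquad
 F=\prod_{i\notin I}Q_i
\]
form an exact factorization of $G$. The associated bicrossed product $K$
has $I(K)=I$.
\end{proof}

\begin{thebibliography}{DMNO13}

\bibitem[AC13]{AC13}
N. Andruskiewitsch, J. Cuadra:
On the structure of (co-Frobenius) Hopf algebras,
J. Noncommut. Geom. 7 (2013) 83-104.

\bibitem[AG19]{AG19}
I. Angiono, A. Garc\'\i a Iglesias:
Liftings of Nichols algebras of diagonal type II. All liftings are cocycle
deformations, Selecta Math. 25 (2019).

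\bibitem[BLS15]{BLS15}
A. Barvels, S. Lentner, C. Schweigert:
Partially dualized Hopf algebras have equivalent Yetter-Drinfel'd modules,
J. Algebra 430 (2015) 303-342.

\bibitem[BMRT13]{BMRT13}
M. Bate, B. Martin, G. R\"ohrle, R. Tange:
Closed orbits and uniform $S$-instability in geometric invariant theory,
Trans. Amer. Math. Soc. 365 (2013) 3643-3673.

\bibitem[BN15]{BN15}
C.-G. Bontea, D. Nikshych:
On the Brauer-Picard group of a finite symmetric tensor category,
J. Algebra 440 (2015) 187-218.

\bibitem[BrN11]{BrN11}
A. Brugui\`eres, S. Natale:
Exact sequences of tensor categories,
Int. Math. Res. Not. (2011) 5644-5705.

\bibitem[CGP15]{CGP15}
B. Conrad, O. Gabber, G. Prasad:
Pseudo-reductive groups, 2nd edition, Cambridge University Press, 2015.

\bibitem[DMNO13]{DMNO13}
A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik:
The Witt group of non-degenerate braided fusion categories,
J. Reine Angew. Math. 677 (2013) 135-177.

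\bibitem[DT86]{DT86}
Y. Doi, M. Takeuchi:
Cleft comodule algebras for a bialgebra,
Comm. Algebra 14 (1986) 801-817.

\bibitem[DT89]{DT89}
Y. Doi, M. Takeuchi:
Hopf-Galois extensions of algebras, the Miyashita-Ulbrich action, and
Azumaya algebras, J. Algebra 121 (1989) 488-516.

\bibitem[EG02]{EG02}
P. Etingof, S. Gelaki:
On families of triangular Hopf algebras,
Int. Math. Res. Not. (2002) 757-768.

\bibitem[EGNO15]{EGNO15}
P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik:
Tensor categories, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[ENO10]{ENO10}
P. Etingof, D. Nikshych, V. Ostrik:
Fusion categories and homotopy theory,
Quantum Topol. 1 (2010) 209-273.

\bibitem[He83]{He83}
J. Heintz:
Definability and fast quantifier elimination in algebraically closed
fields, Theoret. Comput. Sci. 24 (1983) 239-277.

\bibitem[K95]{K95}
C. Kassel:
Quantum groups, Graduate Texts in Mathematics 155, Springer, 1995.

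\bibitem[KC76]{KC76}
H.F. Kreimer, P.M. Cook:
Galois theories and normal bases, J. Algebra 43 (1976) 115-121.

\bibitem[LP15]{LP15}
S. Lentner, J. Priel:
A decomposition of the Brauer-Picard group of the representation category
of a finite group, arXiv:1506.07832.

\bibitem[LP17]{LP17}
S. Lentner, J. Priel:
Three natural subgroups of the Brauer-Picard group of a Hopf algebra with
applications, arXiv:1702.05133.

\bibitem[MO99]{MO99}
S. Majid, R. Oeckl:
Twisting of quantum differentials and the Planck scale Hopf algebra,
Comm. Math. Phys. 205 (1999) 617-655.

\bibitem[Ma01]{Ma01}
A. Masuoka:
Defending the negated Kaplansky conjecture,
Proc. Amer. Math. Soc. 129 (2001) 3185-3192.

\bibitem[NNW09]{NNW09}
D. Naidu, D. Nikshych, S. Witherspoon:
Fusion subcategories of representation categories of twisted quantum
doubles of finite groups, Int. Math. Res. Not. (2009) 4183-4219.

\bibitem[O03]{O03}
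V. Ostrik:
Module categories over the Drinfeld double of a finite group,
Int. Math. Res. Not. (2003) 1507-1520.

\bibitem[S96]{S96}
P. Schauenburg:
Hopf bigalois extensions, Comm. Algebra 24 (1996) 3797-3825.

\bibitem[St97]{St97}
D. \c Stefan:
The set of types of $n$-dimensional semisimple and cosemisimple Hopf
algebras is finite, J. Algebra 193 (1997) 571-580.

\end{thebibliography}
\end{document}
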